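# Analytical bounds on spin coherence and optical initialization in triangulene-based diradicals

Claude

*Autonomous unpublished manuscript*

## Abstract

Triangulene (**1**), its aza-cation (**2**) and a kinetically stabilized derivative (**3**) have been proposed as molecular analogues of the nitrogen-vacancy center. The simulations behind this proposal left three obstacles: a nuclear-spin limit of $T_2=0.21$ ms even for deuterated **3**, a room-temperature $T_1$ of 0.1 μs in its crystal, and an optical cycle of **2** that does not select one spin state. We address them analytically. We derive a lower bound on the echo of a spin triplet that holds for all cluster sizes and for arbitrary first-order hyperfine couplings. With a radio-frequency drive, ideal microwave pulses and stated bounds on the couplings, it gives a nuclear-limited coherence time of at least 5.3 ms for fully protonated **3** in a spin-free glass, and at least 0.32 s for protonated **1** and **2**. We also determine the best open-loop initialization fidelity of a singlet-shelving cycle. For the published rates of **2** it is 96.6%, and an explicit sequence retains at least 92% at 300 K, against 68% under continuous illumination. Finally, an exact identity shows that the virtual-transition contribution to $\Delta M=\pm2$ relaxation was counted twice, and that what remains of it is suppressed by the fourth power of the ratio of phonon to electronic energies.

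## Introduction

A molecular color center must keep its spin coherent and allow it to be prepared with light. Progress on both fronts has been fast. A single carbene has reached a coherence time of 2.2(3) ms at 4.5 K under XY8 decoupling with a pulse every microsecond [1]. A second carbene has been detected individually at room temperature, where its ensemble $T_2$ is about 1 μs [2]. Nuclear spins are a major limitation. Cluster expansions trace the high-field echo decay of molecular triplets to proton flip-flops [3], and polarizing the protons to 60% has lengthened the echo by 25% [4].

Sarkar et al. [5] proposed triangulene (**1**), the aza-triangulene cation (**2**) and 2,6,10-tri-*tert*-butyl-4,8,12-trimesityltriangulene (**3**) as a new platform, and computed $T_1=27$ ms for **2** at 300 K. Their other findings are less favorable. The nuclear-limited Hahn-echo time is 44 μs for **1** and **2** and 13.69 μs for an isolated molecule of **3**, rising to 0.21 ms when **3** is deuterated. The crystal of **3** has $T_1\approx0.1$ μs at 300 K. At the relaxed geometries of **2**, both inter-system crossing (ISC) steps favor the spin projections $M=\pm1$, and the authors suggest re-engineering the singlet energies to obtain initialization.

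In this work we show that the first and third obstacles can be lifted without changing the molecules, and that the second rests on a rate expression that needs correcting. We build on several known ideas. These are multiple-pulse time suspension in NMR [6], driving of a spin bath [7], Eulerian and randomized decoupling [8,9], error bounds from the integrated Hamiltonian [10], and cooling by unitary reordering of populations [11]. The Berry-curvature form of Raman relaxation is known for spin 1/2 [12,13]. Our contributions are the identity in Eq. (4) with its consequence for triplets, the coherence bound in Eq. (12), and the initialization bounds in Eqs. (14) and (16). No simulations or experiments were performed.

## Theoretical methods

**Two-phonon amplitude.** We expand the full relativistic electronic Hamiltonian in the phonon coordinates as $H+\sum_\alpha V^\alpha Q_\alpha+\frac12\sum_{\alpha\beta}V^{\alpha\beta}Q_\alpha Q_\beta$. Consider a transition $a\to b$ within the ground triplet in which phonon $\alpha$ is absorbed and $\beta$ is emitted, so that $E_b-E_a=\hbar(\omega_\alpha-\omega_\beta)$. To second order in the displacements its amplitude is

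$$
\mathcal M_{ba}=V^{\alpha\beta}_{ba}-\sum_c\left[\frac{V^\beta_{bc}V^\alpha_{ca}}{E_c-E_a-\hbar\omega_\alpha}+\frac{V^\alpha_{bc}V^\beta_{ca}}{E_c-E_a+\hbar\omega_\beta}\right].\tag{1}
$$

Define $\Delta_c=E_c-(E_a+E_b)/2$, $\epsilon=\hbar(\omega_\alpha+\omega_\beta)/2$ and $z=(E_b-E_a)/2$. The two denominators are then $\Delta_c\mp\epsilon$. With $\Pi_c^\pm=V^\beta_{bc}V^\alpha_{ca}\pm V^\alpha_{bc}V^\beta_{ca}$, the bracket equals

$$
\frac{\Delta_c\Pi^+_c+\epsilon\,\Pi^-_c}{\Delta_c^2-\epsilon^2}.\tag{2}
$$

The spin Hamiltonian $H_s(Q)$ is obtained by block-diagonalizing the electronic Hamiltonian at each geometry. Second-order quasi-degenerate perturbation theory [14] gives

$$
(\partial_\alpha\partial_\beta H_s)_{ba}=V^{\alpha\beta}_{ba}-{\sum_c}'\,\frac{\Delta_c\Pi_c^+}{\Delta_c^2-z^2},\tag{3}
$$

where the prime excludes the ground triplet. Let $\mathcal M^s$ be the amplitude predicted by $H_s(Q)$ alone, namely Eq. (3) together with the terms of Eq. (1) in which $c$ belongs to the triplet. Eliminating $V^{\alpha\beta}$ and using $\epsilon^2-z^2=\hbar^2\omega_\alpha\omega_\beta$, we obtain

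$$
\mathcal M_{ba}=\mathcal M^s_{ba}-{\sum_c}'\,\frac{\zeta_c\,\Delta_c\Pi_c^++\epsilon\,\Pi_c^-}{\Delta_c^2-\epsilon^2},\qquad
\zeta_c=\frac{\hbar^2\omega_\alpha\omega_\beta}{(E_c-E_a)(E_c-E_b)}.\tag{4}
$$

Once the second derivative of $H_s$ is included, the symmetric part of every virtual path must therefore be multiplied by $\zeta_c$.

The antisymmetric part obeys a selection rule. It is a matrix element of $V^\beta g(H)V^\alpha-V^\alpha g(H)V^\beta$, where $g$ is a real function. At zero field this operator is anti-Hermitian and even under time reversal. In the time-reversal-invariant triplet basis $|x\rangle,|y\rangle,|z\rangle$ it is thus a real antisymmetric matrix. Such a matrix is linear in $\mathbf S$ and has no $\Delta M=\pm2$ element. A Zeeman energy $E_Z$ restores this element only at order $\epsilon E_Z/\Delta_c^2$ relative to the symmetric part of Eq. (2), which is no larger than the order of $\zeta_c$.

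Other conventions for $H_s(Q)$ differ by a small geometry-dependent spin rotation. A rotation keeps the Zeeman term linear in $\mathbf S$, so it changes the $\Delta M=\pm2$ amplitude only at higher order in the relativistic interactions.

**Echo bound.** We now set $\hbar=1$ and encode the qubit in $M=0$ and $M=-1$. At high field the nuclei cause pure dephasing. During an interval $\tau$ they evolve with a unitary $U_0$ if $M=0$ and $U_1$ if $M=-1$. Any drive on the nuclei is taken to be $\tau$-periodic. The nuclei are unpolarized, traces over them are normalized to $\operatorname{tr}1=1$, and $\|O\|^2=\operatorname{tr}O^\dagger O$.

The sequence consists of $N$ blocks with ideal microwave $\pi$ pulses. Each block is chosen independently, with equal probability, as $\tau\text{–}\pi\text{–}\tau\text{–}\pi$ or $\pi\text{–}\tau\text{–}\pi\text{–}\tau$. This is the sequence randomization of Ref. [9] applied to a Hahn echo.

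Write $U_1U_0=C+R$ and $U_0U_1=C-R$. Unitarity gives $CC^\dagger+RR^\dagger=C^\dagger C+R^\dagger R=1$. The average coherence after $k$ blocks is $\operatorname{tr}\chi_k$, where $\chi_0=1$ and

$$
\chi_{k+1}=\tfrac12\sum_\pm(C\pm R)\chi_k(C\mp R)^\dagger=C\chi_kC^\dagger-R\chi_kR^\dagger.\tag{5}
$$

Since $1\pm\chi_{k+1}=C(1\pm\chi_k)C^\dagger+R(1\mp\chi_k)R^\dagger$, induction gives $-1\le\chi_k\le1$. Hence

$$
\operatorname{tr}\chi_{k+1}=\operatorname{tr}\chi_k-2\operatorname{tr}(R^\dagger R\chi_k)\ge\operatorname{tr}\chi_k-2\|R\|^2 .
$$

For any phase $\varphi$ we have $R=\frac12[U_1,U_0-e^{i\varphi}]$, and so $\|R\|\le\|U_0-e^{i\varphi}\|$. The coherence at time $t=2N\tau$ therefore satisfies

$$
\mathcal L(t)\ge1-2N\,\|U_0-e^{i\varphi}\|^2.\tag{6}
$$

For $N=1$ the left side is the real part of the ordinary Hahn echo.

The propagator $U_1$ has dropped out of Eq. (6). It is enough to stop the nuclear motion in the $M=0$ branch, where the first-order hyperfine field vanishes and all protons resonate near their bare Larmor frequency. In the other branch the same drive may be far from resonance and may act in any way. A spin 1/2 has no such hyperfine-free branch.

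**Suspension of the proton dynamics.** For $n$ protons, the $M=0$ Hamiltonian in the rotating frame and the secular approximation is

$$
H_0=\sum_{i<j}c_{ij}(3I_i^zI_j^z-\mathbf I_i\cdot\mathbf I_j)+\sum_i\nu_iI^z_i+K,\qquad c_{ij}=-\frac{d_0P_2(\cos\theta_{ij})}{r_{ij}^3},\tag{7}
$$

with $d_0=2\pi\times120.1$ kHz Å$^3$. The $\nu_i$ are resonance offsets, and $K$ collects all other residual terms. We define

$$
\sigma_j^2=\sum_{i\neq j}c_{ij}^2,\qquad\sigma^4=\frac1n\sum_j\sigma_j^4,\qquad\nu^4=\frac1n\sum_j\nu_j^4,\qquad\kappa=\|K\|.
$$

We apply a radio-frequency (RF) field of constant nutation frequency $\omega_1$ and repeat the windowless cycle

$$
90^\circ_x\;\;360^\circ_y\;\;270^\circ_x\;\;360^\circ_y ,
$$

which lasts $6\pi/\omega_1$ and has no net rotation. The interval $\tau$ contains a whole number of cycles and of carrier periods. The laboratory, rotating and toggling frames then agree at its ends up to a phase.

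In the toggling frame the $z$ axis becomes a unit vector $\mathbf u(t)$ that runs once around each of the great circles $yz$, $xy$ and $zx$. Apart from $K$, the Hamiltonian is $\tilde H(t)=H_d[X]+H_o[\mathbf u]$, where $X=3\mathbf u\mathbf u^T-1$ and

$$
H_d[X]=\sum_{i<j}c_{ij}\,\mathbf I_i\cdot X\cdot\mathbf I_j,\qquad H_o[\mathbf u]=\sum_i\nu_i\,\mathbf u\cdot\mathbf I_i .
$$

Both $X$ and $\mathbf u$ average to zero over a cycle, so they have periodic antiderivatives $Y$ and $\mathbf y$ with respect to the angle $\omega_1t$.

Put $\Phi=(H_d[Y]+H_o[\mathbf y])/\omega_1$, so that $\dot\Phi=\tilde H$. If $U$ is the propagator of $\tilde H$ and $W=e^{i\Phi}U$, then

$$
\dot W=i\int_0^1\left(e^{is\Phi}\tilde He^{-is\Phi}-e^{i\Phi}\tilde He^{-i\Phi}\right)ds\;W .
$$

The integrand has norm at most $(1-s)\|[\Phi,\tilde H]\|$. Periodicity gives $W(\tau)-W(0)=e^{i\Phi(0)}(U(\tau)-1)$. Restoring $K$ changes the propagator by at most $\kappa\tau$, and therefore

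$$
\|U_0-e^{i\varphi}\|\le\frac12\int_0^\tau\|[\Phi,\tilde H]\|\,dt+\kappa\tau.\tag{8}
$$

To bound the commutator we use the orthogonality of distinct products of spin operators. A product on $m$ different spins has squared norm $4^{-m}$. Below, $|\cdot|$ is the Euclidean or Frobenius norm.

The commutator $[H_d[X],H_d[Y]]$ contains three-spin and one-spin terms. Two bonds $ij$ and $jk$ give a three-spin term of squared norm at most $c_{ij}^2c_{jk}^2|X|^2|Y|^2/64$. Each set of three spins receives six such terms, so by the Cauchy–Schwarz inequality their total squared norm is at most $6n\sigma^4|X|^2|Y|^2/64$. Coinciding bonds give $\frac i4\sum_j\sigma_j^2\,\mathbf v\cdot\mathbf I_j$, where $v_e=\varepsilon_{ace}(XY)_{ac}$ and $|\mathbf v|^2\le2|X|^2|Y|^2$. These add at most $2n\sigma^4|X|^2|Y|^2/64$. In $[H_d[X],H_o[\mathbf y]]$, each bond gives a two-spin term of norm at most $|c_{ij}|(|\nu_i|+|\nu_j|)|X||\mathbf y|/4$. Summing squares, we find

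$$
\begin{aligned}
\|[H_d[X],H_d[Y]]\|&\le\sqrt{n/8}\;\sigma^2|X||Y|,\\
\|[H_d[X],H_o[\mathbf y]]\|&\le\sqrt{n/8}\;\sigma\nu|X||\mathbf y|,\\
\|[H_o[\mathbf u],H_o[\mathbf y]]\|&\le\sqrt{n/4}\;\nu^2|\mathbf y| .
\end{aligned}
$$

The second inequality also holds with $(Y,\mathbf u)$ in place of $(X,\mathbf y)$. Since $|X|=\sqrt6$ and $1.2^2>\sqrt2$,

$$
\omega_1\|[\Phi,\tilde H]\|\le\sqrt{n/8}\,(\sqrt6\,\sigma+1.2\nu)(\sigma|Y|+1.2\nu|\mathbf y|).\tag{9}
$$

It remains to average $|Y|$ and $|\mathbf y|$. On a circle $\mathbf u=\mathbf e_a\cos\theta+\mathbf e_b\sin\theta$ with normal $\mathbf e_c$, $X$ is the constant $B_c=(1-3\mathbf e_c\mathbf e_c^T)/2$ plus an oscillating part with antiderivative

$$
\tfrac34\left[(\mathbf e_a\mathbf e_a^T-\mathbf e_b\mathbf e_b^T)\sin2\theta-(\mathbf e_a\mathbf e_b^T+\mathbf e_b\mathbf e_a^T)\cos2\theta\right].\tag{10}
$$

We use Eq. (10) on the $yz$ circle and extend it continuously to the other two. Its diagonal part has root mean square $3/4$. Its off-diagonal part has mean square $\frac98\cdot\frac13(\frac12+\frac52+\frac52)=\frac{33}{16}$.

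The diagonal matrices $B_c$ have length $\sqrt{3/2}$ and lie at $120^\circ$ to each other. Their integral is the closed polygon with sides $\frac\pi2B_x$, $2\pi B_z$, $\frac{3\pi}2B_x$, $2\pi B_y$. We place its centroid at the origin, which makes its mean square $13\pi^2/16$. Centering $\mathbf y$ on the $yz$ circle gives a mean square of $(1+3+3)/3$. Thus

$$
\overline{|Y|}\le\left[\left(\tfrac{\sqrt{13}\,\pi}{4}+\tfrac34\right)^2+\tfrac{33}{16}\right]^{1/2}<3.9,\qquad\overline{|\mathbf y|}\le\sqrt{7/3}.\tag{11}
$$

Equations (8), (9) and (11) give $\|U_0-e^{i\varphi}\|\le r\tau$, and Eq. (6) becomes

$$
\boxed{\;\mathcal L(t)\ge1-r^2\tau\,t,\qquad r=\frac{1.7\sqrt n\,(\sigma+\nu/2)^2}{\omega_1}+\kappa\;}\tag{12}
$$

Neither a cluster expansion nor a Magnus series has been truncated. The echoes stay above $1/e$ up to $t=0.632/(r^2\tau)$. For a single Hahn echo, $t=2\tau$, they do so up to $t=1.124/r$.

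**Limit to optical initialization.** Let $\rho$ be the density matrix of the ground triplet and $s=1-\operatorname{Tr}\rho$ the population of the metastable singlet. An excited sublevel crosses to the singlets with probability $q_M=k_M/(k_M+\Gamma)$, where $k_M$ is its ISC rate and $\Gamma$ is the spin-conserving decay rate. The singlet returns to the ground triplet at rate $\gamma$ with branching ratios $b_M$. We treat the other excited states as short-lived and write $\hat q=\operatorname{diag}(q_M)$.

An open-loop protocol is any sequence of the following operations:

1. A unital, trace-preserving map of $\rho$. This covers microwave pulses, dephasing and high-temperature spin relaxation.
2. An excitation with probability $p$, which sends $\rho\to G\rho G$ with $G=(1-p\hat q)^{1/2}$, and $s\to s+p\operatorname{Tr}\hat q\rho$.
3. The decay of a fraction $x$ of the singlet, which sends $\rho\to\rho+xs\operatorname{diag}(b_M)$ and $s\to(1-x)s$.

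Let $\lambda$ be the largest eigenvalue of $\rho$, let $b=\max_Mb_M$, and define $\mu=\lambda+bs$. Operation 1 cannot increase $\mu$, because it preserves $\rho\le\lambda\cdot 1$. Operation 3 cannot either, because it raises $\lambda$ by at most $xsb$.

For operation 2, let $|v\rangle$ be the top eigenvector of $G\rho G$ and put

$$
Z=G|v\rangle\langle v|G-pb\,(q_{\max}-\hat q).
$$

This is a rank-one positive operator minus a positive operator, so it has at most one positive eigenvalue. Moreover,

$$
Z\le G^2-pb(q_{\max}-\hat q)\le\xi\equiv1-p\,[\,bq_{\max}+(1-b)q_{\min}] ,
$$

with $\xi\ge0$. Hence $\operatorname{Tr}\rho Z\le\xi\lambda$, and the new value of $\mu$ obeys

$$
\mu'=\operatorname{Tr}\rho Z+pbq_{\max}(1-s)+bs\le\xi\mu+pbq_{\max}+bs\,(1-\xi-pq_{\max}).\tag{13}
$$

The last term is not positive. It follows that $\mu'\le\xi\mu+(1-\xi)F^*$, where

$$
\boxed{\;F^*=\frac{b\,q_{\max}}{b\,q_{\max}+(1-b)\,q_{\min}}\;}\tag{14}
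$$

The unpolarized triplet has $\mu=1/3\le F^*$. No protocol starting from it can therefore prepare any pure state with probability above $F^*$. The limit depends on how selective the two ISC steps are, and does not depend on which sublevels they favor.

**Pumping sequence.** Suppose that $q_0<q_{-1}\le q_{+1}$ and $b=b_{+1}$, as in **2**. We repeat four steps:

1. Apply selective $\pi$ pulses on $0\leftrightarrow-1$ and then on $0\leftrightarrow+1$. This sends $+1\to0$, $-1\to+1$ and $0\to-1$.
2. Apply a short burst of $\ell$ excitations, which shelves sublevel $M$ with probability $f_M=1-(1-q_M)^\ell$.
3. Undo the two pulses.
4. Wait in the dark for a time $t_d$.

The target population thus occupies the sublevel that is shelved least while the laser is on, and the one that is refilled most while it is off.

Let $p_M$ and $s$ be the stationary populations of this Markov chain before step 1. The population shelved per cycle is $\phi=f_0p_{+1}+f_{+1}p_{-1}+f_{-1}p_0$, and the same amount returns in the dark. Let $1/T_1$ be the total relaxation rate out of $M=+1$ or $M=-1$, and put $\eta=e^{t_d/T_1}-1$. Population in $M=+1$ survives the dark period with probability at least $1/(1+\eta)$, and relaxation adds at most $\eta$ to $M=0$. Stationarity gives

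$$
s=\frac{\phi}{e^{\gamma t_d}-1},\qquad(1+\eta)p_{+1}\ge(1-f_0)p_{+1}+b\phi,\qquad f_{-1}p_0\le b_0\phi+\eta.\tag{15}
$$

The middle relation says that $\phi\le a\,p_{+1}$, with $a=(f_0+\eta)/b$. The definition of $\phi$ gives $p_{-1}+p_0=(\phi-f_0p_{+1})/f_{+1}+(1-f_{-1}/f_{+1})p_0$. Inserting these relations into $s+\sum_Mp_M=1$ yields

$$
p_{+1}\ge\frac{1-(f_{-1}^{-1}-f_{+1}^{-1})(\eta+b_0a)}{1+a/(e^{\gamma t_d}-1)+(a-f_0)/f_{+1}}.\tag{16}
$$

## Results

**Spin-phonon relaxation.** Ref. [5] adds two rates. One is built from the second derivative of the zero-field splitting tensor and the other from the full virtual amplitude of Eq. (2). Equation (3) shows that the first already contains the static part of the second. For a Kramers doublet this is harmless, because the static part cannot flip the spin at zero field [15], so the spin-1/2 applications of the formalism [16] are unaffected. For a triplet the static part is a rank-two spin operator and does not vanish.

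In the $\Delta M=\pm2$ channel, Eq. (4) leaves only a fraction of order $\zeta_c$ of each virtual path. For phonons below 500 cm$^{-1}$ and excited triplets at or above 13,200 cm$^{-1}$ [5], the factor entering the rate is $\zeta_c^2\le2.1\times10^{-6}$. For singlets near 3000 cm$^{-1}$ it is below $8\times10^{-4}$. This channel is therefore governed by the spin Hamiltonian.

The published times indicate that this channel dominates in **1** and **3**. Let $w_1$ and $w_2$ be the high-temperature rates for $|\Delta M|=1$ and $2$. The rate out of $M=-1$ is $1/T_1=w_1+w_2$, and the rate out of $M=0$ is $2w_1$. Their coherence decays at least at half the sum of these rates, so

$$
w_1\le\frac1{T_2}-\frac1{2T_1}.
$$

The $\pm1$ coherence would have $T_2\le T_1$. At 300 K, Ref. [5] reports $(T_1,T_2)\approx(1,1.9)$ ms for **1** and $(0.1,0.2)$ μs for **3**, and attributes the relaxation mainly to virtual transitions. Taken at face value, these rounded numbers place nearly all of the rate in the term that Eq. (4) suppresses. The value of 0.1 μs thus does not establish a limit for the crystal. We cannot supply its replacement, which requires evaluating Eq. (4) with the ab initio couplings.

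**Spin-spin dephasing.** We apply Eq. (12) to one rigid, fully protonated molecule in a spin-free host, the environment for which Ref. [5] obtains 0.21 ms after deuteration. The inputs are the following upper estimates, based on standard geometries and coupling strengths.

*Dipolar couplings.* In **1** and **2**, each of the 12 protons has two neighbors at 2.4 Å or more and nine at 4.2 Å or more, so $\sum_ir_{ij}^{-6}\le0.0122$ Å$^{-6}$. With the field normal to the plane, $\sigma\le4.2\times10^4$ s$^{-1}$. The on-axis nitrogen of **2** has a conserved projection and only adds a small offset.

For the 66 protons of **3** we take $\sum_ir_{ij}^{-6}\le0.10$ Å$^{-6}$. Two geminal partners at 1.76 Å contribute 0.067 Å$^{-6}$. The rest allows for one contact at 2.1 Å, two at 2.5 Å and a tail equivalent to nine more at 3 Å. Then $\sigma\le2.4\times10^5$ s$^{-1}$ for every field direction. In a glass, $\langle P_2^4\rangle=3/35$ and Minkowski's inequality give $\langle\sigma^4\rangle^{1/4}\le1.3\times10^5$ s$^{-1}$. By the same inequality, inserting this value in $r$ bounds $\langle r^2\rangle^{1/2}$.

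*Offsets.* Let $\mathbf h=\sum_i\mathbf A_i\cdot\mathbf I_i$ be the hyperfine field and $\omega_e$ the electron Larmor frequency. To second order, the $M=0$ branch acquires the one-spin terms

$$
-\frac{[h_+,h_-]}{2\omega_e}-\frac{2(D_{zx}h_x+D_{zy}h_y)}{\omega_e}.
$$

They shift a proton by at most $(A^2+DA_\perp)/\omega_e$, where $A$ bounds its hyperfine tensor and $A_\perp$ the pseudo-secular part. We choose a field of 9.4 T and take $D/2\pi\le282$ MHz, the larger value in Ref. [5]. We allow $(A,A_\perp)/2\pi=(20,10)$ MHz on the core, $(3,3)$ MHz on the substituents, and chemical shifts of $\pm10$ ppm. In **3** the offsets are then below 16.3 kHz for the six core protons and 7.3 kHz for the others. In **1** and **2** the term in $D$ vanishes. In all cases $\nu\le2\pi\times10$ kHz.

*Residual couplings.* Electron-mediated pair terms are of order $DA^2/\omega_e^2\approx2\pi\times2$ Hz. Scalar couplings of 15 Hz on the 54 geminal pairs of **3** have norm 300 s$^{-1}$. We take $\kappa=500$ s$^{-1}$.

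**Table I. Lower bounds on the nuclear-limited coherence time of protonated molecules.** The Hahn echo uses the RF drive and a single refocusing pulse. The echo train uses one RF cycle per interval, so $\tau=2$ μs at 1.5 MHz and $\tau=2/3$ μs at 4.5 MHz.

| System | Undriven $T_2$ [5] | $\omega_1/2\pi$ (MHz) | $r$ (s$^{-1}$) | Hahn echo | Echo train |
|---|---|---|---|---|---|
| **1**, **2** | 44 μs | 1.5 | $3.9\times10^3$ | 0.28 ms | 20 ms |
| **1**, **2** | 44 μs | 4.5 | $1.7\times10^3$ | 0.66 ms | 0.32 s |
| **3**, any orientation | 13.69 μs (axial field) | 4.5 | $3.7\times10^4$ | 30 μs | 0.69 ms |
| **3**, glass average | – | 4.5 | $1.33\times10^4$ | 84 μs | 5.3 ms |

With the echo train, protonated **3** exceeds the 0.21 ms of its deuterated form at every orientation, and by a factor of 25 in a glass. For **2**, a 1.5 MHz drive already moves the nuclear limit beyond the phonon-limited $T_2$ of 13.3 ms reported at 300 K [5]. With a single refocusing pulse, the stronger drive lengthens the echo of **1** and **2** about fifteenfold or more.

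**Spin initialization.** We use the rates of **2** at its relaxed geometries [5]. These are $k_{+1}=3.7\times10^6$ s$^{-1}$, $k_{-1}=1.7\times10^6$ s$^{-1}$ and $k_0=1.31\times10^5$ s$^{-1}$, the last including both the one- and two-phonon contributions. The return rates to $M=+1,-1,0$ are 8200, 8000 and 0.64 s$^{-1}$. The radiative rate and the 1% quantum yield quoted there give $\Gamma\approx1.86\times10^8$ s$^{-1}$. Hence

$$
(q_{+1},q_{-1},q_0)=(19.50,\;9.057,\;0.7038)\times10^{-3},\qquad b=0.5062,\qquad\gamma=1.62\times10^4\ \mathrm s^{-1}.
$$

Continuous illumination without relaxation produces populations proportional to $b_M/q_M$, so the fullest sublevel holds at most 0.68. Equation (14) instead gives

$$
F^*=0.966 .
$$

Our sequence attains this limit. With $\eta=0$, $\ell=1$ and a long dark time, the right side of Eq. (16) lies within $4\times10^{-6}$ of $F^*$.

At 300 K we keep the published $T_1=27$ ms and choose $\ell=20$ and $t_d=60$ μs. The burst can be completed in less than 1% of the singlet lifetime. Then $(f_{+1},f_{-1},f_0)=(0.3256,0.1664,0.01398)$, $\eta=2.225\times10^{-3}$ and $a=0.0320$, so that

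$$
p_{+1}\ge\frac{1-0.0066}{1+0.0195+0.0555}>0.92 .
$$

The gain does not rely on the computed difference between $k_{+1}$ and $k_{-1}$. If both take the smaller value, continuous illumination gives 0.51, the limit is 0.93, and the bound at 300 K is 0.88.

## Discussion and Conclusions

These results change the design priorities for triangulene qubits. Deuteration is not needed for a millisecond nuclear limit, because the proton dynamics only has to be stopped in the hyperfine-free branch. The singlet energies need not be shifted to obtain initialization, because microwave pulses can relabel the sublevels between the two ISC steps. Equation (14) instead directs chemical design toward a large ratio $q_{\max}/q_{\min}$. The case for replacing the protecting groups of **3** should be re-examined with Eq. (4). The derivations apply equally to other ground-state triplets.

The 5.3 ms bound lies above the 2.2 ms measured for a carbene at a similar microwave pulse spacing [1]. That measurement includes phonons, pulse errors and a protonated host, whereas our bound concerns only the molecule's own nuclei. Observing it requires a temperature at which spin-phonon relaxation is slower still.

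The bound also assumes fixed nuclear positions, error-free control and the coupling estimates given above. Proton nutation frequencies of several MHz have been produced in solenoidal microcoils [17], but a planar coil built for single-spin experiments is rated at about 0.24 MHz [18]. Sustaining the required drive for milliseconds will be demanding.

The initialization figures inherit the semi-quantitative character of the ISC rates, which were computed at 0.33 T. Equation (14) does not cover measurement feedback, nuclear ancillas or spin control within the excited triplet.

In conclusion, we have derived a many-body coherence bound that raises the nuclear limit of **3** from 0.21 ms to at least 5.3 ms without isotopic substitution. We have also found the optimal open-loop initialization fidelity of a shelving cycle, together with a sequence that reaches it for **2**, and a two-phonon amplitude for triplets that is free of double counting.
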